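\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\R}{\mathbb{R}}
\renewenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Graph Coloring Manifolds and Framed Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every graph coloring manifold $\Hom(G,K_n)$ bounds a stably parallelizable manifold. Conversely, for $n\geq 4$, the disjoint union of $n!$ copies of any such boundary is a graph coloring manifold. Neither the bound $4$ nor the factor $n!$ can be lowered. The orientability conjecture and the connected sum conjecture of Csorba and Lutz follow.
\end{abstract}

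\maketitle

\section{Introduction}

The colorings of a graph $G$ with $n$ colors are the vertices of a polytopal complex $\Hom(G,K_n)$, a special case of Lov\'asz' complex $\Hom(G,H)$. Such complexes yield lower bounds on chromatic numbers, and their systematic study began with Babson and Kozlov \cite{BK}. Csorba and Lutz determined, in terms of the independence complex $\Ind(G)$, when they are manifolds.

\begin{thm}\label{thm:CL} {\rm (Csorba and Lutz \cite{CL})}
The complexes $\Hom(G,K_n)$, $n\geq\chi(G)$, are all PL manifolds if and only if $\Ind(G)$ is a PL sphere.
\end{thm}

They named these spaces \emph{graph coloring manifolds}. Theorem~\ref{thm:CL} does not say which manifolds occur. The examples in \cite{CL} include products of spheres, orientable surfaces, and some Seifert manifolds. Schultz \cite{Schultz} proved that $\Hom(C_5,K_{n+2})$ is the Stiefel manifold $V_{n+1,2}$, and he found smaller models for all graph coloring manifolds. Orientability was left as a conjecture in \cite{CL}, and we know of no later proof.

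If the target graph may vary, then Hom complexes have essentially arbitrary homotopy types, by results of Csorba \cite{Csorba} and Dochtermann \cite{Doch}; see Schnider and Weber \cite{SW} for related results on Boolean constraints. For the fixed target $K_3$ the situation is quite different.

\begin{thm}\label{thm:three} {\rm (Fujii, Iwamasa, Kimura, Nozaki, and Suzuki \cite{FIKNS})}
If $G$ is connected, then each component of $\Hom(G,K_3)$ is homotopy equivalent to a point or a circle.
\end{thm}

In this paper we strengthen the conclusion of Theorem~\ref{thm:CL} and prove a converse. By Theorem~\ref{thm:main} (Section~\ref{sec:main}), \emph{every graph coloring manifold bounds a stably parallelizable manifold, and for every such boundary $M$ and every $n\geq 4$ some graph coloring manifold $\Hom(G,K_n)$ consists of exactly $n!$ copies of $M$}. In particular, the components of graph coloring manifolds are precisely the closed connected stably parallelizable PL manifolds.

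Several ideas are borrowed. We describe Hom complexes color by color, as in \cite{CL,Schultz}. Dropping one covering condition to obtain a bordism resembles the parity argument of Edmonds \cite{Edmonds}. The converse starts from the Pontryagin--Thom construction. List coloring gadgets with four colors, enforced by a clique, were used by Bonsma and Cereceda \cite{BC} for a hardness result on recoloring. The main difficulty here is to enforce the lists while $\Ind(G)$ remains a sphere and no unwanted components appear.

Section~\ref{sec:basic} fixes notation. Section~\ref{sec:main} contains the main theorem and its first consequences, and Sections~\ref{sec:net}--\ref{sec:rigid} construct the graphs for the converse. In Section~\ref{sec:cycles} we prove the conjecture of \cite{CL} on complements of even cycles.

\section{Definitions, Notation, and First Examples}
\label{sec:basic}

Graphs are finite and simple, $N(v)$ is the set of neighbors of a vertex $v$, and $[n]=\{1,\dots,n\}$. The faces of $\Ind(G)$ are the independent sets of $G$, including the empty set. We write $\cong$ for PL homeomorphism. Polytopal complexes with isomorphic face posets are PL homeomorphic by a map that respects the cells.

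For a simplicial complex $K$ let
\[
P(K)=\{x\in[0,1]^{V(K)} : \operatorname{supp}x\in K\}.
\]

\begin{deff}
A \emph{network} is a finite family of simplicial complexes $K_g$, its \emph{parts}, whose vertex sets may overlap. Some vertices, each lying in only one part, may be designated as \emph{terminals}. The \emph{space} of the network is
\[
\Bigl\{(x^g)\in\prod_g P(K_g) : \sum_g x^g_v=1 \text{ for every non-terminal vertex } v\Bigr\}.
\]
The \emph{side} of a terminal is the subspace on which its coordinate is $1$. Two networks with the same terminals are \emph{equivalent} if their spaces are PL homeomorphic by a map that matches the sides.
\end{deff}

If there are no terminals, the space is a polytopal complex. Its cells are products of simplices and correspond to the choices of one face from each part such that the chosen faces cover all vertices.

\medskip\noindent
\emph{Example 1:} The space of the network of $n$ copies of $\Ind(G)$, without terminals, is $\Hom(G,K_n)$. The $i$th face consists of the vertices that may take color $i$. The symmetric group $S_n$ acts by permuting the colors.
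\medskip

Let $\Delta=\{y\in\R^r_{\geq0}:\sum y_i=1\}$. There are PL homeomorphisms
\begin{equation}\label{eq:support}
\Delta\cong\{y\in[0,1]^r:\max y_i=1\},\qquad \R^r_{\geq0}\setminus\{0\}\cong\Delta\times\R
\end{equation}
that preserve the support of $y$. For the first, triangulate both sides by the chains of non-empty subsets of $[r]$. For the second, cut the orthant into prisms by the hyperplanes $\sum y_i=2^t$, $t\in\mathbb Z$.

Membership in $P(K)$ depends only on the support. So the sums in the definition of the space may be replaced by maxima. The condition at $v$ then says that at least one $x^g$ lies on the side of $v$. Consequently, \emph{a part $K$ of a network may be replaced by any network that is equivalent to $K$}, where all vertices of $K$ are regarded as terminals. For instance, a join may be replaced by its factors.

\begin{deff}
A compact PL manifold $W$ is \emph{stably parallelizable} if, for some $q$, the product $(\operatorname{int}W)\times\R^q$ is PL homeomorphic to an open subset of a Euclidean space. The boundary of such a manifold is a \emph{framed boundary}.
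\end{deff}

By the Cairns--Hirsch product theorem \cite{HM}, this is the usual notion: it holds if and only if $W$ has a compatible smooth structure with stably trivial tangent bundle. Framed boundaries are themselves stably parallelizable, since they have collars.

\medskip\noindent
\emph{Example 2:} If $M$ is closed and stably parallelizable, then $M\sqcup M=\partial(M\times[0,1])$ is a framed boundary. Every closed orientable $3$-manifold is a framed boundary; see \cite{Kaplan}.

\section{Null-Bordisms and the Main Theorem}
\label{sec:main}

Let $\Ind(G)$ be a PL $(d-1)$-sphere with $m$ vertices, let $n\geq\chi(G)$, and fix a vertex $v_0$. In the description of Example~1, weaken the equation at $v_0$ to $\sum_i x^i_{v_0}\leq1$, and call the resulting polyhedron $W(G,n)$.

\begin{lem}\label{lem:W}
$W(G,n)$ is a compact stably parallelizable PL manifold of dimension $nd-m+1$ with boundary $\Hom(G,K_n)$.
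\end{lem}

\begin{proof}
The set $X=\{x\in\R^{V(G)}_{\geq0}:\operatorname{supp}x\in\Ind(G)\}$ is the open cone over a PL sphere, so $X^n\cong\R^{nd}$. Put $s_v=\sum_i x^i_v$, and let $W^\circ$ be the subset of $W(G,n)$ where $s_{v_0}<1$. Applying the second map of \eqref{eq:support} at each $v\neq v_0$ gives
\[
W^\circ\times\R^{m-1}\cong\{x\in X^n: s_{v_0}<1 \text{ and } s_v>0\text{ for all }v\neq v_0\}.
\]
The right-hand side is open in $X^n$. Since join factors of PL spheres are PL spheres \cite[2.24(5)]{RS}, the polyhedron $W^\circ$ is a PL manifold without boundary, of the stated dimension. The same map, applied at $v_0$, identifies the subset of $W(G,n)$ where $s_{v_0}\geq\frac12$ with $\Hom(G,K_n)\times[\frac12,1]$. Hence $W(G,n)$ is a manifold with interior $W^\circ$ and boundary $\Hom(G,K_n)$.
\end{proof}

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item Every graph coloring manifold is a framed boundary.
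\item Let $M$ be a non-empty framed boundary and let $n\geq4$. Then there is a graph $G$ such that $\Ind(G)$ is the boundary complex of a simplicial polytope and
\[
\Hom(G,K_n)\cong S_n\times M,
\]
where the permutations of the colors act on the first factor.
\end{enumerate}
\end{thm}

Part (1) is Lemma~\ref{lem:W}. The proof of part (2) is completed in Section~\ref{sec:rigid}. The first corollary settles the orientability conjecture of \cite{CL}.

\begin{cor}
Graph coloring manifolds are smoothable and stably parallelizable. In particular, they are orientable and spin. Their signature is zero.
\end{cor}

\begin{cor}\label{cor:components}
Fix $n\geq2$. A closed connected PL manifold is a component of a graph coloring manifold $\Hom(G,K_n)$ if and only if it is
\begin{itemize}
\item a point, for $n=2$;
\item a torus $(S^1)^k$ with $k\geq0$, for $n=3$;
\item stably parallelizable, for $n\geq4$.
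\end{itemize}
\end{cor}

\begin{proof}
For $n\geq4$ use Theorem~\ref{thm:main} and Example~2. The case $n=2$ is clear, as $G$ has no isolated vertices. Let $n=3$. The complex $\Hom(G,K_3)$ is the product of the complexes of the components of $G$. These are graph coloring manifolds, since $\Ind(G)$ is the corresponding join. By Theorem~\ref{thm:three} they consist of points or circles. Conversely, $k\geq1$ disjoint edges give $(S^1)^k$, and $\Hom(\overline C_6,K_3)$ consists of $12$ points.
\end{proof}

\noindent
\emph{Remark 1:} Corollary~\ref{cor:components} shows that the bound $n\geq4$ is sharp. So is the factor $n!$. There are closed connected orientable $3$-manifolds $M$ on which every finite group acts trivially \cite{RT}. Suppose that $\Hom(G,K_n)$ consists of copies of such an $M$. A permutation $\pi$ that preserves a component fixes every coloring $\phi$ in it, so $\pi$ fixes the colors used by $\phi$. It also fixes each unused color, since one vertex can be given that color within the component. Thus $S_n$ permutes the components freely, and their number is a multiple of $n!$.

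\medskip\noindent
\emph{Remark 2:} By Remark~1, not every framed boundary is itself a graph coloring manifold, and we do not determine which ones are. The graphs constructed below have $\chi(G)=n$.

\section{Networks of Bars and Pentagons}
\label{sec:net}

We first realize $M$ as the space of a network. Write $\partial\Delta^U$ for the complex of proper subsets of a set $U$. An \emph{edge subdivision} is a stellar subdivision at an edge.

\begin{lem}\label{lem:level}
Let $M$ be a non-empty framed boundary. There are a complex $K$, obtained from the boundary of a crosspolytope by edge subdivisions, and a partition $A_1,\dots,A_{c+1}$ of its vertices, with all $|A_j|\geq3$, such that the network $(K,\partial\Delta^{A_1},\dots,\partial\Delta^{A_{c+1}})$ without terminals has space $\cong M$.
\end{lem}

\begin{proof}
Let $M=\partial W$, and regard $(\operatorname{int}W)\times\R^{c-1}$ as an open subset of the boundary $S$ of a crosspolytope centered at the origin. Take a smaller copy $W'\subset\operatorname{int}W$ of $W$, with a collar $M\times[-1,1]$ such that $\partial W'=M\times\{1\}$. Let $\lambda\colon W'\to[-1,1]$ be the collar coordinate, extended by $-1$. On $Q=W'\times[-1,1]^{c-1}$ put $f(w,z)=(\lambda(w),z)$. Then $f$ maps $\partial Q$ into the PL ball
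\[
E=\{y\in[-1,1]^c: y_1=1\text{ or }|y_j|=1\text{ for some }j\geq2\}.
\]
So $f$ extends to a PL map $f=(f_1,\dots,f_c)\colon S\to[-1,1]^c$ that sends $S\setminus Q$ into $E$. We have $f^{-1}(p)\cong M$ for all $p\in(-1,1)^c$.

Give a point of $S$ the label $j\leq c$ if $f_1=\dots=f_{j-1}=0<f_j$ there, and give all other points the label $c+1$. Each label occurs infinitely often. Choose a subdivision $T$ of $S$ that has at least three vertices of each label and on whose simplices $f$ is affine.

Suppose that a function is affine on the simplices of a triangulation. Subdivide each edge on which it takes both signs, at its zero. This creates no new edges of that kind, so afterwards the function takes both signs on no simplex. Starting from $S$, do this for finitely many linear forms that define the cones over the simplices of $T$. The result is a subdivision of $T$. Then do the same for $f_1,\dots,f_c$. Let $K$ be the final triangulation and $A_j$ its set of vertices with label $j$.

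Put $f_{c+1}=1$ and $p_{c+1}=1$. Let $C\geq1$ be the largest ratio of two positive values of $f_1,\dots,f_{c+1}$ at vertices of $K$. Choose $p=(p_1,\dots,p_c)$ with
\[
p_j>C(p_1+\dots+p_{j-1})\qquad\text{for } j=1,\dots,c+1,
\]
and let $F=f^{-1}(p)\cong M$. We claim that a simplex $\sigma$ of $K$ meets $F$ if and only if it meets every $A_j$, and that its relative interior then meets $F$.

If $\sigma$ meets $F$, then all $f_j$ are non-negative on $\sigma$. If $\sigma$ missed $A_j$, each of its vertices with $f_j>0$ would have $f_i>0$ for some $i<j$. Then $f_j\leq C(f_1+\dots+f_{j-1})$ on $\sigma$, contrary to the choice of $p$.

Conversely, let $v_j\in\sigma\cap A_j$ for $j=1,\dots,c+1$. Again all $f_j$ are non-negative on $\sigma$, so $f_j(v_i)=0$ for $i>j$. The system $\sum_i t_if_j(v_i)=p_j$ is therefore triangular, with positive diagonal. By induction on $j$ its solution satisfies
\[
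p_j\geq t_jf_j(v_j)\geq p_j-C(p_1+\dots+p_{j-1})>0 .
\]
So $\sum t_iv_i$ is a point of $F$ with all $t_i>0$. Averaging over all choices of the $v_j$ gives a point of $F$ in the relative interior of $\sigma$. This proves the claim.

Thus the cells $\sigma\cap F$ form a polytopal complex whose face poset consists of the simplices that meet every $A_j$. This is also the face poset of
\[
Y=\Bigl\{x\in P(K):\sum_{v\in A_j}x_v=1\text{ for all }j\Bigr\},
\]
so $Y\cong M$. In the network, the coordinates of the part $\partial\Delta^{A_j}$ are $1-x_v$, $v\in A_j$, and one of them has to vanish. Its space is therefore $\{x\in P(K):\max_{v\in A_j}x_v=1\text{ for all }j\}$, which is $\cong Y$ by \eqref{eq:support}.
\end{proof}

Next we break the parts into small pieces. A \emph{bar} $uv$ is the complex $\Ind(K_2)$ with the two isolated vertices $u,v$. A \emph{pentagon} is a simplicial circle with five vertices, that is, $\Ind(C_5)$.

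\begin{lem}\label{lem:moves}
In the following networks, let the terminals be the vertices that lie in only one part.
\begin{itemize}
\item[(a)] A complex $K$ is equivalent to the network of $K$, with a vertex $u$ renamed $\bar u$, and the bar $\bar uu$.
\item[(b)] Let $u\in U$, $|U|\geq2$, and $U'=(U\setminus\{u\})\cup\{u_1,u_2\}$. Then $\partial\Delta^{U'}$ is equivalent to the network of $\partial\Delta^U$ and the bars $uu_1$, $uu_2$.
\item[(c)] Let $K'$ arise from $K$ by subdividing an edge $\{u,v\}$ with new vertex $w$. Then $K'$ is equivalent to the network of $K$, with $u,v$ renamed $\bar u,\bar v$, and the pentagon with consecutive vertices $\bar u,\bar v,u,w,v$.
\end{itemize}
\end{lem}

\begin{proof}
We write $x$ for the coordinates of the first part of the network and $y,y'$ for those of the other parts. The equivalences are the identity on all coordinates not mentioned.

(a) The triples $(x_{\bar u},y_{\bar u},y_u)$ with $x_{\bar u}+y_{\bar u}=1$ and $y_{\bar u}y_u=0$ form an arc. Its ends are given by $x_{\bar u}=0$ and by $y_u=1$. Map it onto $[0,1]$, with these ends going to $0$ and $1$.

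(b) The conditions $x_u+y_u+y'_u=1$ and $y_uy_{u_1}=y'_uy'_{u_2}=0$ define a disk. It consists of a triangle, two rectangles attached to two of its sides, and a square between the rectangles. Its boundary is made up of the three arcs $x_u=0$, $y_{u_1}=1$, and $y'_{u_2}=1$. Map the disk onto $[0,1]^2$ so that these arcs go to $z_1z_2=0$, $z_1=1$, and $z_2=1$. This is an equivalence, because $P(\partial\Delta^U)$ and $P(\partial\Delta^{U'})$ consist of the points with a vanishing coordinate.

(c) The point $y$ ranges over a disk whose boundary is made up of the sides of $\bar u,\bar v,u,w,v$, in this cyclic order. It determines $x_{\bar u}$ and $x_{\bar v}$, which vanish exactly on the sides of $\bar u$ and of $\bar v$, respectively. In $P(K')$, the coordinates $(z_u,z_w,z_v)$ range over the disk $z_uz_v=0$. Its boundary is made up of the arcs
\[
z_u=z_w=0,\quad z_v=z_w=0,\quad z_u=1,\quad z_w=1,\quad z_v=1,
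\]
in this cyclic order. A point lies in $P(K')$ if and only if the support of its other coordinates, together with $u$ if $z_u+z_w>0$ and with $v$ if $z_v+z_w>0$, is a face of $K$. So any PL homeomorphism of the two disks that matches the five arcs gives an equivalence.
\end{proof}

A \emph{wiring} is a graph that consists of disjoint $5$-cycles, further vertices called \emph{hubs}, and paths of length at least five called \emph{wires}. The inner vertices of the wires have degree two. Each hub carries three ends of wires, each cycle vertex carries one, and wires end nowhere else. The network of a wiring has a pentagon $\Ind(C_5)$ for each of its $5$-cycles, a bar for each edge of a wire, and no terminals. We call the edges of the wires bars as well.

A \emph{good coloring} assigns colors from $[4]$ to the $5$-cycles and bars, subject to three rules.
\begin{itemize}
\item Any three consecutive bars of a wire have different colors.
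\item At each hub, the first bars of the three wires have colors $1,2,3$, and the second bars have color $4$.
\item Each $5$-cycle $p_1\dots p_5$ has color $1$. The first bars at $p_1,\dots,p_5$ have colors $2,3,2,3,4$, and the second bars have colors $3,2,3,2,2$.
\end{itemize}
In a good coloring, two bars of the same color are disjoint and are not joined by a bar.

\begin{prop}\label{prop:wiring}
For every non-empty framed boundary $M$ there are a wiring $\Gamma$ with a good coloring and a bar $e$ between two inner vertices of a wire, such that the network of $\Gamma$ with the part $e$ omitted has space $\cong M$.
\end{prop}

\begin{proof}
Start with the network of Lemma~\ref{lem:level}. The boundary of a crosspolytope is a join of bars. So by Lemma~\ref{lem:moves}(c) we may replace $K$ by bars and pentagons. By (b) we may replace each $\partial\Delta^{A_j}$ by a tree of bars, which has a vertex of degree three because $|A_j|\geq3$. Now every vertex lies in two parts or in three bars, and each connected piece of the network contains one of these trees. Inserting bars by (a), we obtain the network of a wiring $\Gamma_0$ with space $\cong M$. Its wires may be lengthened at will.

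Join two inner vertices of a long wire of $\Gamma_0$ by a new wire, and call the resulting wiring $\Gamma$. Let $e$ be a bar in the middle of the new wire. If $e$ is omitted, each of its ends can be covered only by its one remaining bar. Inductively, every other bar of the new wire must cover its end nearer to $e$, and nothing else. So the space is that of $\Gamma_0$, whatever the lengths of the wires are.

It remains to color $\Gamma$. The first two and the last two colors on each wire are prescribed. Call $(a,b)\to(b,c)$ a step if $a,b,c\in[4]$ are distinct. For any $d\neq a$, including $d=b$, we can choose $c\notin\{a,b,d\}$ and take the steps $(a,b)\to(b,c)\to(c,a)\to(a,d)$. Hence any ordered pair of distinct colors can be reached from any other, by arbitrarily long sequences of steps. We lengthen the wires accordingly.
\end{proof}

\section{Flag Spheres with Prescribed Links}
\label{sec:frames}

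For distinct non-adjacent vertices $u,v$ of a graph $G$, let $G_{uv}$ be obtained by adding the edge $uv$ and a new vertex $w$ with $N(w)=N(u)\cup N(v)$. Then $\Ind(G_{uv})$ is the subdivision of $\Ind(G)$ at the edge $\{u,v\}$; compare \cite{BDHKY}.

Let $\mathcal S$ be the class of graphs that arise from disjoint unions of edges by such operations. It is closed under disjoint unions, and it contains $C_5$ and the complements $\overline C_{2n}$, $n\geq2$. For $G\in\mathcal S$, the complex $\Ind(G)$ is the boundary of a simplicial polytope, since stellar subdivisions preserve this property.

For an independent set $\rho$, let $G/\rho$ be the subgraph induced on the vertices that are neither in $\rho$ nor adjacent to $\rho$. Thus $\Ind(G/\rho)$ is the link of $\rho$.

\begin{lem}\label{lem:links}
Let $\rho$ be independent in $G$.
\begin{itemize}
\item[(a)] If $u$ or $v$ has a neighbor in $\rho$, then $\rho$ is independent in $G_{uv}$, and $G_{uv}/\rho=G/\rho$.
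\item[(b)] If $u,v\in\rho$, then $\rho'=(\rho\setminus\{u,v\})\cup\{w\}$ is independent in $G_{uv}$, and $G_{uv}/\rho'$ is the disjoint union of $G/\rho$ and the edge $uv$. Hence $G_{uv}/(\rho'\cup\{u\})=G/\rho$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the vertex $w$ and one end of the new edge $uv$ are already adjacent to $\rho$. In (b), the neighbors of $\rho'$ in $G_{uv}$ are exactly the neighbors of $\rho$ in $G$.
\end{proof}

From now on $n\geq4$ is fixed.

\begin{deff}
A \emph{frame} consists of a graph $G\in\mathcal S$, independent sets $\rho_1,\dots,\rho_n$, and a clique $b_1,\dots,b_n$ with $b_i\in\rho_i$. Its \emph{links} are the graphs $G_i=G/\rho_i$. A vertex is \emph{free} if it lies in some link, and \emph{fixed} otherwise. The frame is \emph{exact} if the sets $\rho_i$ partition the set of fixed vertices. In that case we write $\kappa(a)=i$ for $a\in\rho_i$.
\end{deff}

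A vertex $a\in\rho_i$ is \emph{saturated} if it has a neighbor in every $\rho_j$, $j\neq i$. The vertices $b_i$ are saturated, and so are all fixed vertices of an exact frame.

Let $a\in\rho_i$ be saturated and let $h\in\rho_i\setminus\{a,b_i\}$. Pass to $G_{ah}$, call the new vertex $a^*$, and replace $h$ by $a^*$ in $\rho_i$. We say that $h$ is \emph{traded for a twin} $a^*$ of $a$. By Lemma~\ref{lem:links} the result is a frame with the same links. In it, $a$ is adjacent to $h$, and $a^*$ is adjacent to all former neighbors of $a$ and of $h$. In particular, every vertex that had a neighbor in some $\rho_j$ still has one.

A proper $n$-coloring $\phi$ of $G$ is \emph{normalized} if $\phi(b_i)=i$ for all $i$. A twin of $b_i$ is adjacent to all other $b_j$, so it has color $i$ in every normalized coloring. This remains true after our later operations, which never delete vertices or edges.

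\begin{prop}\label{prop:frame}
Let $\Gamma$ be a wiring with a good coloring, and let $u$ be an inner vertex of a wire. There is an exact frame in which each link $G_i$ is the disjoint union of the $5$-cycles and bars of color $i$. Moreover, $u$ is adjacent to a twin of $b_j$ for some $j$ that is not the color of a bar at $u$.
\end{prop}

\begin{proof}
Start with the disjoint union of the $5$-cycles of $\Gamma$, an edge $vv'$ for every other vertex $v$ of $\Gamma$, and the complement of a cycle $b_1b_1'\dots b_nb_n'$. This graph lies in $\mathcal S$. Let $\rho_i$ consist of
\begin{itemize}
\item the vertices $b_i$ and $b_i'$;
\item from each edge $vv'$, the vertex $v$ if it lies on a bar of color $i$, and $v'$ otherwise;
\item from each $5$-cycle, nothing if $i=1$, the pair $\{p_1,p_3\}$ if $i=2$ or $i\geq5$, the pair $\{p_2,p_4\}$ if $i=3$, and the pair $\{p_2,p_5\}$ if $i=4$.
\end{itemize}
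Then $\rho_i$ is independent and contains both ends of every bar of color $i$. The link $G_1$ is the union of the $5$-cycles, and the other links are empty.

We claim that every bar whose color is not $i$ has an end with a neighbor in $\rho_i$. This is clear if it has an end $v$, off the $5$-cycles, that lies on no bar of color $i$, for then $v'\in\rho_i$. No bar joins two bars of color $i$. So in the remaining case our bar is the first bar at some $p_s$, and the second bar has color $i$. Then $i\in\{2,3\}$ and $p_s\notin\rho_i$, so $p_s$ has a neighbor in $\rho_i$ on its $5$-cycle.

Now treat the bars one at a time. For a bar $xy$ of color $i$, pass from $G$ to $G_{xy}$ and replace $x,y$ in $\rho_i$ by the new vertex. By Lemma~\ref{lem:links} this adds the component $xy$ to $G_i$ and leaves the other links unchanged. The property in the claim persists, because the new vertex inherits the neighbors of $x$ and $y$.

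At the end the links are as required. Every fixed vertex lies in some $\rho_i$; for $v'$ this holds because $v$ lies on at most $3<n$ bars. For each $i$, trade the free vertices in $\rho_i$ for twins of $b_i$. In the same way, trade every fixed vertex out of all but one of the sets that contain it. The resulting frame is exact. The vertex $u'$ lay in the $n-2\geq2$ sets $\rho_j$ for which $j$ is not the color of a bar at $u$. So it was traded at least once, and the resulting twin is adjacent to $u$.
\end{proof}

\section{Rigid Colorings}
\label{sec:rigid}

The normalized colorings of an exact frame that agree with $\kappa$ on the fixed vertices are the ones we want. It remains to exclude all others.

A \emph{demand} is a pair $(a,j)$, where $a$ is fixed and $j\in[n]\setminus\{\kappa(a)\}$. Its \emph{type} is $(\kappa(a),j)$. A coloring $\phi$ \emph{meets} it if $\phi(a)\neq j$. A list of demands, with repetitions allowed, is \emph{sufficient} if every normalized coloring that meets all its entries agrees with $\kappa$ on the fixed vertices. The list of all demands is sufficient, and our aim is to make the empty list sufficient. The following lemma exchanges two demands for one.

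\begin{lem}\label{lem:merge}
Let an exact frame have a sufficient list with entries $(a,j)$ and $(a',j)$ of types $(i,j)$ and $(i',j)$, where $i\neq i'$. Let $l\notin\{i,i',j\}$. Then the frame can be enlarged to an exact frame with the same links and with a sufficient list in which these two entries are replaced by a single one. Its type is $(l,j)$ or $(j,l)$, as we choose. The other entries keep their types.
\end{lem}

\begin{proof}
Add a disjoint $5$-cycle $h_1\dots h_5$ to $G$. Add $\{h_2,h_5\}$ to $\rho_j$, add $\{h_2,h_4\}$ to $\rho_l$, and add $\{h_1,h_3\}$ to all other sets $\rho_k$. The links do not change. Then make the following trades, in this order:
\begin{itemize}
\item in $\rho_i$, trade $h_1$ for a twin $a^*$ of $a$;
\item in $\rho_{i'}$, trade $h_3$ for a twin $a'^*$ of $a'$;
\item in $\rho_j$, trade $h_2$ for a twin $s$ of $b_j$;
\item in each $\rho_k$ with $k\notin\{i,i',j,l\}$, trade $h_1$ and $h_3$ for twins of $b_k$.
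\end{itemize}
The new frame is exact, and $\kappa$ takes the values $i',l,i,l,j$ on $h_1,\dots,h_5$. Among its adjacencies are
\[
a\sim h_1,\quad a^*\sim h_2,h_5,\quad a'\sim h_3,\quad a'^*\sim h_2,h_4,\quad b_j\sim h_2,\quad s\sim h_1,h_3,a^*,a'^*.
\]
If $a\sim a'$, then each of $a,a^*$ is adjacent to each of $a',a'^*$.

For the new list, delete the two given entries, move any other entries at $a$ or $a'$ to $a^*$ or $a'^*$, respectively, and add either $(h_4,j)$ or $(h_5,l)$. Let $\phi$ be a normalized coloring that meets this list. Define $\psi$ on the old graph by $\psi(a)=\phi(a^*)$, $\psi(a')=\phi(a'^*)$, and $\psi=\phi$ elsewhere. Then $\psi$ is proper and normalized. It meets the old list, because $a^*$ and $a'^*$ are adjacent to $s$ and $\phi(s)=j$. So $\psi$ agrees with $\kappa$ on the old fixed vertices.

In particular, $\phi(a^*)=i$ and $\phi(a'^*)=i'$. Since $a$ is saturated in the old frame, it has a neighbor of every $\phi$-color other than $i$; where $a'$ would be needed, use $a'^*$. Hence $\phi(a)=i$, and likewise $\phi(a')=i'$.

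A color $k\notin\{i,i',j,l\}$ does not occur on the $5$-cycle, since each of its vertices is adjacent to $b_k$ or to a twin of $b_k$. The listed adjacencies now force $\phi(h_2)=l$, then $\phi(h_1)=i'$ and $\phi(h_3)=i$, and finally $\{\phi(h_4),\phi(h_5)\}=\{j,l\}$. Either of the two possible new demands gives $\phi(h_4)=l$ and $\phi(h_5)=j$.
\end{proof}

\begin{lem}\label{lem:one}
Every exact frame can be enlarged to an exact frame with the same links that has a sufficient list with one entry, of any prescribed type.
\end{lem}

\begin{proof}
Given an entry of type $(i,j)$ and a color $l\notin\{i,j\}$, choose $i'\notin\{i,j,l\}$, add the entry $(b_{i'},j)$, and apply Lemma~\ref{lem:merge}. This changes the type of the given entry to $(l,j)$ or to $(j,l)$ and keeps the length of the list. Such changes lead from any type to any other. So any two entries can be given the types $(1,3)$ and $(2,3)$ and then be replaced by one. Start with the list of all demands, repeat this until one entry is left, and adjust its type.
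\end{proof}

The last demand is absorbed by the spare bar of Proposition~\ref{prop:wiring}.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\Gamma$ and $e=uv$ from Proposition~\ref{prop:wiring}, and let $l$ be the color of $e$. Proposition~\ref{prop:frame} gives an exact frame in which $u$ is adjacent to a twin $s$ of some $b_j$, $j\neq l$. By Lemma~\ref{lem:one} we may assume that a single demand $(a,j)$ with $\kappa(a)=l$ is sufficient.

Add $u$ to $\rho_l$. This removes the component $uv$ from $G_l$. The vertices $u$ and $v$ remain free, since each lies on a second bar. Now trade $u$ for a twin $a^*$ of $a$. We obtain an exact frame, whose graph we call $G$. The components of its links are the $5$-cycles and bars of $\Gamma$ other than $e$. As joins may be replaced by their factors, the network $(\Ind(G_1),\dots,\Ind(G_n))$ has space $\cong M$.

Let $\phi$ be a normalized coloring of $G$. Since $a^*$ is adjacent to $s$, we have $\phi(a^*)\neq j$. Giving $a$ the color $\phi(a^*)$ therefore yields a normalized coloring of the previous frame that meets the demand $(a,j)$. Hence $\phi(a^*)=l$, and $\phi$ agrees with $\kappa$ on all fixed vertices other than $a$. As $a$ is saturated, also $\phi(a)=l$. Thus every normalized coloring agrees with $\kappa$.

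In any cell of $\Hom(G,K_n)$, the $n$ vertices of the clique $b_1,\dots,b_n$ have disjoint non-empty sets of colors, hence one color each. So $\Hom(G,K_n)=S_n\times H$, where $H$ consists of the cells $(\sigma_1,\dots,\sigma_n)$ with $b_i\in\sigma_i$ for all $i$. All vertices of such a cell are normalized colorings, so $\rho_i\subseteq\sigma_i$. Therefore the sets $\sigma_i\setminus\rho_i$ are independent in $G_i$, and they cover the free vertices. Conversely, any such sets define a cell of $H$. Hence $H$ is isomorphic to the space of the network $(\Ind(G_1),\dots,\Ind(G_n))$, and $H\cong M$. Finally, $G\in\mathcal S$, so $\Ind(G)$ is the boundary of a simplicial polytope.
\end{proof}

\section{Graph Coloring Manifolds of Even Cycles}
\label{sec:cycles}

The null-bordism of Lemma~\ref{lem:W} can also be used to identify examples. For $s>r\geq2$, the complex $\Hom(K_r,K_s)$ has dimension $s-r$ and is homotopy equivalent to a wedge of spheres of that dimension \cite{BK}. Let $f(r,s)$ be the number of these spheres. The following statement was conjectured in \cite{CL}, where it was proved for $s=r+1$ and, by computer, for $(r,s)=(3,5)$.

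\begin{thm}
For $s>r\geq2$, the complex $\Hom(\overline C_{2r},K_s)$ is homeomorphic to the connected sum of $f(r,s)$ copies of $S^{s-r}\times S^{s-r}$.
\end{thm}

\begin{proof}
Put $q=s-r$ and $f=f(r,s)$. By \cite{CL} we may assume $q\geq2$. Let $G=\overline C_{2r}$ and $W=W(G,s)$, so that $\dim W=2q+1$. Each cell of $W$ is the product of a cell of $\Hom(G-v_0,K_s)$ with a simplex in the coordinates at $v_0$, and the origin is a vertex of every maximal such simplex. Collapsing towards the origin shows that $W$ collapses onto $\Hom(G-v_0,K_s)\subset\operatorname{int}W$.

Kozlov \cite{Kozlov} proved that, if $N(v)\subseteq N(u)$ for distinct vertices of a graph $F$, then the barycentric subdivision of $\Hom(F,K_s)$ collapses onto a copy of that of $\Hom(F-v,K_s)$. The graph $G-v_0$ is the complement of a path $u_1\dots u_{2r-1}$. We can delete $u_2,u_4,\dots$ in turn, using $N(u_{2t})\subseteq N(u_{2t-1})$ at each stage, and are left with $K_r$. So $W$ is a regular neighborhood of a $q$-dimensional polyhedron that is homotopy equivalent to a wedge of $f$ spheres $S^q$. Its codimension is $q+1\geq3$. By general position, $\partial W$ is simply connected, as is $W$. Give $W$ a smooth structure with stably trivial tangent bundle.

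Let $q\geq3$. By Smale \cite[Section~6]{Smale}, a simply connected compact manifold of dimension at least six with simply connected boundary has a handle decomposition with the least number of handles allowed by its homology. Thus $W$ consists of a ball and $f$ handles of index $q$. Their attaching $(q-1)$-spheres in $S^{2q}$ are unknotted and unlinked by general position. So $W$ is a boundary connected sum of $f$ bundles over $S^q$ with fiber $D^{q+1}$. These are stably trivial of rank greater than $q$, hence trivial, and the assertion follows.

Let $q=2$. The exact sequence of $(W,\partial W)$ and duality give $H_2(\partial W)\cong\mathbb Z^{2f}$. The intersection form of $\partial W$ is even and has signature zero, because $\partial W$ is a framed boundary. It is therefore a sum of $f$ hyperbolic planes. By Freedman \cite{Freedman}, this form determines the simply connected manifold $\partial W$ up to homeomorphism.
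\end{proof}

\end{document}
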